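# A short proof that the autoregressive sieve bootstrap mimics the companion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreiss, Paparoditis and Politis (2011) showed that, for functions of generalized means, the autoregressive (AR) sieve bootstrap reproduces the behavior of a companion autoregression with i.i.d. innovations. We give a short, self-contained proof of this theorem. The bootstrap and companion processes are built from the same uniform random variables, and one martingale inequality shows that their normalized sums are close in mean square. Baxter's inequality, Wiener's lemma and limit theorems for dependent triangular arrays are not needed. We also make explicit two provisos on the statistic and show by example that the theorem is false without them.

## 1. Introduction

The AR-sieve bootstrap fits an autoregression of growing order to a time series and drives the fitted model with resampled residuals. Its early theory concerned linear AR($\infty$) processes with i.i.d. errors; see Kreiss (1992) and Bühlmann (1997). Kreiss, Paparoditis and Politis (2011), henceforth KPP, identified what the method does without linearity. By their Theorem 3.1, it imitates the *companion process*, which has the autoregressive coefficients and the marginal innovation law of the data, but independent innovations. Meyer and Kreiss (2015) and Meyer, Jentsch and Kreiss (2017) extended this principle to vector time series and to random fields.

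The proof in KPP has two parts. The first controls the fitted filter in weighted norms, using the theorems of Baxter (1962), a zero-free region for the prediction polynomials, a weighted Wiener lemma and Cauchy's inequality. The second checks eight properties under which the proof of the bootstrap central limit theorem of Bühlmann (1997, Theorem 3.3) can be repeated. Other routes to bootstrap limit theorems establish a weak dependence condition for the bootstrap process; see Bickel and Bühlmann (1999) and Doukhan and Neumann (2008).

The aim of this paper is to replace both parts by one continuity statement. A linear process is determined by its filter and by the quantile function of its innovations. We show that normalized sums depend continuously on this pair, *uniformly in the sample size*, when filters carry the plain $\ell^1$ norm. This compares the bootstrap with the companion process. It also compares the companion process with a finite moving average, which gives asymptotic normality. Since no weights and no rates are required, a least squares comparison and a geometric series suffice to handle the fitted filter.

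The individual devices are known. The exponential factorization of the spectral density is due to Szegő and Kolmogorov. Krampe, Kreiss and Paparoditis (2018) used it in a bootstrap setting, together with square summability of the differentiated series. Our least squares comparison is of the kind found in Berk (1974). Coupling in the Mallows metric comes from Bickel and Freedman (1981). The martingale decomposition is that of Hannan (1973), and bounding its terms by altering one innovation is the idea of Wu (2005). Truncation of the filter is classical and, as far as we recall, is also used by Meyer, Jentsch and Kreiss (2017). Our contribution is the combination of these devices, for which we know no earlier source.

Section 2 describes the procedure and treats the fitted filter. Section 3 contains the theorem, the remaining lemmas and the counterexamples, and Section 4 concludes. The theorem and the lemmas are proved in the Appendix.

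## 2. The AR-sieve bootstrap and the fitted autoregressive filter

Let $X_1,\dots,X_n$ be observations from a stationary process $(X_t)$, and let $T_n=T_n(X_1,\dots,X_n)$ be a statistic. With $L$ denoting the lag operator, the procedure is as follows.

*Step 1.* For an order $p=p(n)$, compute the Yule–Walker estimators $\hat a_1(p),\dots,\hat a_p(p)$ and put $\hat A(z)=1-\sum_{j=1}^p\hat a_j(p)z^j$.

*Step 2.* Form the residuals $r_t=\hat A(L)X_t$, $p<t\le n$, with average $\bar r$. Draw $(e_t^*)$ independently from the empirical distribution $\hat F_n$ of the values $r_t-\bar r$. Let $(X_t^*)$ be the stationary solution of $\hat A(L)X_t^*=e_t^*$.

*Step 3.* Compute $T_n^*=T_n(X_1^*,\dots,X_n^*)$.

We write $\mathcal L^*$ and $E^*$ for law and expectation given the data. Let $A_p(z)=1-\sum_{j=1}^pa_j(p)z^j$ minimize $E(U(L)X_t)^2$ among polynomials $U$ of degree at most $p$ with $U(0)=1$. The assumptions keep the labels they have in KPP.

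**(A1)** $p=p(n)\to\infty$ and $p^2\sum_{j=1}^p|\hat a_j(p)-a_j(p)|=O_P(1)$.

**(A3)** $(X_t)$ is strictly stationary and purely nondeterministic, with $EX_t=0$ and $EX_t^4<\infty$. Its autocovariances satisfy $\sum_{k\ge0}k|\gamma_X(k)|<\infty$, and its spectral density $f_X$ is strictly positive.

Let $\mathcal A$ be the Banach algebra of real power series $U(z)=\sum_{j\ge0}u_jz^j$ with $\|U\|=\sum_j|u_j|<\infty$. The symbol $\|\cdot\|_q$ denotes an $L^q$ norm.

**Lemma 2.1.** *Assume* (A3).

(i) *There are $A(z)=1-\sum_{j\ge1}a_jz^j$ and $B=1/A$ in $\mathcal A$ such that $\varepsilon_t=A(L)X_t$ is the error of the best linear prediction of $X_t$ from its infinite past.*

(ii) *$\|A_p-A\|\to0$ as $p\to\infty$.*

(iii) *Under* (A1), *with probability tending to one $\hat A$ has an inverse $\hat B\in\mathcal A$, and $\|\hat B-B\|=o_P(1)$.*

Let $F$ be the distribution function of $\varepsilon_t$, and let $(\tilde\varepsilon_t)$ be i.i.d. with law $F$. The *companion process* is the stationary solution of $A(L)\tilde X_t=\tilde\varepsilon_t$. Thus
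$$
\tilde X_t=B(L)\tilde\varepsilon_t,\qquad X_t^*=\hat B(L)e_t^*. \tag{2.1}
$$

## 3. Large-sample behavior of the AR-sieve bootstrap

### 3.1. Functions of generalized means

Following Künsch (1989), consider
$$
T_n=f\Big(\frac1{n-m+1}\sum_{t=1}^{n-m+1}g(X_t,\dots,X_{t+m-1})\Big),
$$
where $g:\mathbb R^m\to\mathbb R^d$ and $f:\mathbb R^d\to\mathbb R$. Let $\tilde T_n$ be this statistic computed from the companion process, and put
$$
\theta=Eg(X_1,\dots,X_m),\quad \tilde\theta=Eg(\tilde X_1,\dots,\tilde X_m),\quad \theta^*=E^*g(X_1^*,\dots,X_m^*).
$$
The remaining assumptions are these.

**(A2)** For some $h\ge1$, $g$ has Lipschitz continuous partial derivatives of order $h$. The function $f$ is continuously differentiable near $\tilde\theta$.

**(A4)** The empirical distribution $F_n$ of $\varepsilon_1,\dots,\varepsilon_n$ converges weakly to $F$, in probability.

**(A5)** $E\varepsilon_1^{2(h+2)}<\infty$, and $n^{-1}\sum_{t=1}^n\varepsilon_t^k\to E\varepsilon_1^k$ in probability for $k\le2(h+2)$.

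**Theorem 3.1.** *Assume* (A1)–(A5) *and $p(n)=o((n/\log n)^{1/4})$. Then*
$$
\tau^2=\lim_{N\to\infty}\frac1N\operatorname{Var}\Big(\sum_{t=1}^N\nabla f(\tilde\theta)^\top g(\tilde X_t,\dots,\tilde X_{t+m-1})\Big)
$$
*exists, and*
$$
\begin{aligned}
\mathcal L\big(\sqrt n(\tilde T_n-f(\tilde\theta))\big)&\Rightarrow N(0,\tau^2),\\
\mathcal L^*\big(\sqrt n(T_n^*-f(\theta^*))\big)&\Rightarrow N(0,\tau^2)\quad\text{in probability}.
\end{aligned} \tag{3.1}
$$
*If the limit is nondegenerate, that is, $\tau^2>0$, then the Kolmogorov distance satisfies*
$$
d_K\Big(\mathcal L^*\big(\sqrt n(T_n^*-f(\theta^*))\big),\ \mathcal L\big(\sqrt n(\tilde T_n-f(\tilde\theta))\big)\Big)=o_P(1). \tag{3.2}
$$

**Remark 3.1.** Assertion (3.2) is Theorem 3.1 of KPP. They require $f$ to be smooth, with nonvanishing differential, at $\theta$. At the start of their Section 2 they also suppose that the normalized $T_n$ has a nondegenerate limit. Since (3.2) concerns $\tilde T_n$, we have imposed smoothness at $\tilde\theta$ and nondegeneracy on $\tilde T_n$. Example 3.1 shows that (3.2) is false if either proviso is made only for the original process. Assertion (3.1) needs no nondegeneracy.

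**Remark 3.2.** The proof uses less than is assumed. Put $q=2h+2$. Of (A1) and the condition on the order, we need only $p\to\infty$, $p=o(n)$ and $\|\hat A-A_p\|=o_P(1)$. Of (A5), we need only the moment of order $q$. The function $g$ enters only through the bound
$$
|g(x)-g(y)|\le c_g(1+|x|+|y|)^h|x-y|. \tag{3.3}
$$
This follows from (A2): the derivatives of order $h$ grow at most linearly, so the first derivatives are $O((1+|x|)^h)$.

The proof of the theorem rests on Lemma 2.1 and three further lemmas. The first concerns the quantile functions of the innovations.

**Lemma 3.1.** *Under the assumptions of Theorem 3.1, $\|\hat F_n^{-1}-F^{-1}\|_{L^q(0,1)}=o_P(1)$.*

We now place all linear processes on one probability space. Let $(V_t)_{t\in\mathbb Z}$ be i.i.d. uniform on $(0,1)$. For $w=(U,\varphi)$ in the Banach space $\mathcal A\times L^q(0,1)$, define
$$
Y_t(w)=\sum_{j\ge0}u_j\varphi(V_{t-j}),\qquad G_t(w)=g\big(Y_{t-m+1}(w),\dots,Y_t(w)\big),
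$$
$$
S_N(w)=\frac1{\sqrt N}\sum_{t=1}^N\big(G_t(w)-EG_t(w)\big).
$$
The next lemma is the central step, and the one after it is a direct consequence.

**Lemma 3.2.** *Let $g$ be real-valued and satisfy* (3.3). *If $w_n\to w$, then*
$$
\|G_0(w_n)-G_0(w)\|_2\to0\qquad\text{and}\qquad\sup_{N\ge1}\|S_N(w_n)-S_N(w)\|_2\to0 .
$$

**Lemma 3.3.** *For such $g$, the limit $\sigma(w)=\lim_N\|S_N(w)\|_2$ exists. If $w_n\to w$ and $N_n\to\infty$, then $S_{N_n}(w_n)\Rightarrow N(0,\sigma^2(w))$.*

### 3.2. The two provisos

The following example plays no part in the proof of Theorem 3.1.

**Example 3.1.** Let $(\xi_t)$ be i.i.d. and symmetric on $\{-1,0,1\}$ with $P(\xi_t\ne0)=\rho\in(0,1)$, and put $X_t=\xi_t\xi_{t-1}$. This is a bounded, 1-dependent white noise. Hence $A=1$, the companion process is i.i.d., and (A3)–(A5) hold. For fixed $p$, the estimators $\hat a_j(p)$ tend to $a_j(p)=0$ in probability. So (A1) and the condition on the order hold if $p(n)$ grows slowly enough.

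Take $g(x_1,x_2)=(x_1^2x_2^2,\ x_1-x_2)$, so that $h=3$, $\theta=(\rho^3,0)$ and $\tilde\theta=(\rho^4,0)$. In both cases below, $f(y)=y_1$ near $\theta$. The sequence $X_t^2X_{t+1}^2=(\xi_{t-1}\xi_t\xi_{t+1})^2$ is 2-dependent and nonconstant, with nonnegative autocovariances. Thus $\sqrt n(T_n-f(\theta))$ has a nondegenerate normal limit, and all conditions hold as worded in KPP.

(i) *Smoothness at $\tilde\theta$.* As $n$, $p$ and the sample in $\{-1,0,1\}^n$ vary, the first coordinate of $\theta^*$ ranges over a countable set that does not depend on $\rho$. Choose $\rho$ so that $\rho^4$ is irrational and outside this set. Let $f(y)=y_1-\mathbf 1\{y_1=\rho^4\}$.

Then $\sqrt n(T_n^*-f(\theta^*))$ is at most the corresponding quantity for the function $y\mapsto y_1$, which is tight by (3.1). On the other hand, sample means of $\tilde X_t^2\tilde X_{t+1}^2$ are rational, so $\sqrt n(\tilde T_n-f(\tilde\theta))=\sqrt n+O_P(1)$. The distance in (3.2) therefore tends to one.

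(ii) *Nondegeneracy for $\tilde T_n$.* Let $f$ be smooth, with $f(y)=y_1$ near $\theta$ and $f(y)=y_2$ near $\tilde\theta$. Outside events of vanishing probability, the two variables in (3.2) equal the same positive multiple of $X_1^*-X_n^*$ and of $\tilde X_1-\tilde X_n$. The latter has an atom of mass at least $1/3$ at zero.

The sample autocovariance at lag one satisfies $\sqrt n\,\hat\gamma_X(1)\Rightarrow N(0,\rho^3)$. So, with probability tending to one, $\hat A$ is nonconstant, it has no zero on the unit circle, and $\hat F_n$ is nondegenerate. In that case $\hat A(z)$ does not divide $z^{n-1}-1$, and the series
$$
X_1^*-X_n^*=(L^{n-1}-1)\hat B(L)e_n^*
$$
has infinitely many nonzero coefficients. By Lévy (1931), a convergent series of independent discrete variables has no atoms if the product of the largest point masses of its terms is zero. Hence $X_1^*-X_n^*$ has no atoms given the data, and the distance in (3.2) is at least $1/6-o_P(1)$.

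## 4. Conclusions

The bootstrap process is a linear process whose filter and innovation quantile function converge to those of the companion process. Normalized sums are equicontinuous in this pair, and the theorem of KPP follows by the delta method. In particular, when $\tau^2>0$, the AR-sieve bootstrap is consistent for $\sqrt n(T_n-f(\theta))$ exactly when this variable also has the limit $N(0,\tau^2)$. The same argument applies to any scheme that filters i.i.d. innovations, provided its filter converges in $\mathcal A$ and its quantile function converges in $L^q(0,1)$.

## Appendix: Auxiliary results and proofs

Apart from basic Fourier analysis and probability, we use two standard facts.

**(F1)** For distribution functions $H,H'$ with finite $q$th moments, the Mallows distance $d_q(H,H')=\inf\{\|Z-Z'\|_q:Z\sim H,\ Z'\sim H'\}$ equals $\|H^{-1}-H'^{-1}\|_{L^q(0,1)}$. Convergence in $d_q$ is equivalent to weak convergence together with convergence of the $q$th absolute moments. See Bickel and Freedman (1981, Lemmas 8.2 and 8.3).

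**(F2)** If $(Z_t)$ is strictly stationary and finitely dependent with finite variance, then the variance of $N^{-1/2}\sum_{t=1}^N(Z_t-EZ_t)$ converges to some $\sigma^2\ge0$, and its law converges to $N(0,\sigma^2)$. See Brockwell and Davis (1991, Theorem 6.4.2); the case $\sigma=0$ is Chebyshev's inequality.

Convergence in probability is handled throughout by passing to almost surely convergent subsequences.

**Proof of Lemma 2.1.** (i) By (A3), $\log f_X$ is even, periodic and continuously differentiable. Therefore
$$
\log f_X(\lambda)=c_0+2\sum_{k\ge1}c_k\cos k\lambda,\qquad \sum_{k\ge1} k^2c_k^2<\infty .
$$
By the Cauchy–Schwarz inequality, $C(z)=\sum_{k\ge1}c_kz^k$ belongs to $\mathcal A$. So do $A=e^{-C}$ and $B=e^{C}$, and $A(0)=B(0)=1$.

Since $|A(e^{-i\lambda})|^2f_X(\lambda)=e^{c_0}$, the process $\varepsilon_t=A(L)X_t$ is white noise. From $X_s=B(L)\varepsilon_s$ we see that $\varepsilon_t$ is orthogonal to all $X_s$ with $s<t$. Also, $X_t-\varepsilon_t$ lies in the closed span of these variables. Hence $\varepsilon_t$ is the prediction error.

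(ii) The coefficients of the derivative $A'=-C'A$ are the convolution of an $\ell^2$ sequence with an $\ell^1$ sequence. Thus $\sum_jj^2a_j^2<\infty$.

For $U\in\mathcal A$ with $U(0)=1$, the orthogonality just proved gives
$$
E(U(L)X_t)^2=E\varepsilon_t^2+\int_{-\pi}^{\pi}|(U-A)(e^{-i\lambda})|^2f_X(\lambda)\,d\lambda .
$$
The integral is therefore no larger for $U=A_p$ than for $U=1-\sum_{j\le p}a_jz^j$. With $\kappa=\max f_X/\min f_X$, Parseval's identity yields
$$
\sum_{j\le p}(a_j(p)-a_j)^2\le\kappa\sum_{j>p}a_j^2\le\frac{\kappa}{p^2}\sum_{j\ge1}j^2a_j^2 .
$$
By the Cauchy–Schwarz inequality, $\|A_p-A\|\le O(p^{-1/2})+\sum_{j>p}|a_j|\to0$.

(iii) By (ii) and (A1), $\delta=\|1-\hat AB\|\le\|B\|\,\|A-\hat A\|=o_P(1)$. When $\delta<1$, the series $\hat B=B\sum_{k\ge0}(1-\hat AB)^k$ inverts $\hat A$, and $\|\hat B-B\|\le\|B\|\,\delta/(1-\delta)$. $\square$

**Proof of Lemma 3.1.** Note that $\|X_0\|_q\le\|B\|\,\|\varepsilon_0\|_q<\infty$. For a sequence $y$, put $|y|_n=\big((n-p)^{-1}\sum_{t=p+1}^n|y_t|^q\big)^{1/q}$. We have
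$$
r_t-\varepsilon_t=(\hat A-A_p)(L)X_t+(A_p-A)(L)X_t .
$$
The first filter has degree at most $p$ and the second is nonrandom. So Minkowski's inequality gives
$$
|(\hat A-A_p)(L)X|_n\le\|\hat A-A_p\|\Big(\frac1{n-p}\sum_{t=1}^n|X_t|^q\Big)^{1/q}=o_P(1),
$$
$$
E|(A_p-A)(L)X|_n^q\le\|A_p-A\|^q\,\|X_0\|_q^q\to0 .
$$
Let $R_n$ and $F_n^\circ$ be the empirical distributions of $r_t$ and of $\varepsilon_t$ over $p<t\le n$. Then $d_q(R_n,F_n^\circ)\le|r-\varepsilon|_n=o_P(1)$.

Next, $\sup_x|F_n^\circ(x)-F_n(x)|\le p/n$, and $n^{-1}\sum_{t\le p}|\varepsilon_t|^q$ has expectation $O(p/n)$. As $q$ is even, (A4), (A5) and (F1) give $d_q(F_n^\circ,F)=o_P(1)$. Hence $d_q(R_n,F)=o_P(1)$.

Finally, $F$ has mean zero, so $d_q(\hat F_n,R_n)\le|\bar r|\le d_q(R_n,F)$. Thus $d_q(\hat F_n,F)=o_P(1)$, which is the assertion by (F1). $\square$

**Proof of Lemma 3.2.** Write $w_n=(U_n,\varphi_n)$ and $w=(U,\varphi)$. Choose $M$ bounding $\|U_n\|,\|U\|,\|\varphi_n\|_q$ and $\|\varphi\|_q$. Since $h/q+1/q=1/2$, the bound (3.3) and Hölder's inequality give
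$$
\|g(Z)-g(Z')\|_2\le c\sum_{i=1}^m\|Z_i-Z_i'\|_q \tag{A.1}
$$
whenever all coordinates of $Z$ and $Z'$ have $L^q$ norm at most $M^2$. Here $c$ depends only on $g$ and $M$. Taking $Z'=0$ shows that $G_t(w_n)$ and $G_t(w)$ are in $L^2$.

Put $D_t=G_t(w_n)-G_t(w)$. Since
$$
\|Y_t(w_n)-Y_t(w)\|_q\le M\big(\|U_n-U\|+\|\varphi_n-\varphi\|_q\big),
$$
inequality (A.1) gives $\|D_0\|_2\to0$. This is the first assertion.

Let $\mathcal F_s=\sigma(V_j:j\le s)$, and let $P_s=E(\cdot\mid\mathcal F_s)-E(\cdot\mid\mathcal F_{s-1})$, an orthogonal projection in $L^2$. By backward martingale convergence and the zero–one law, $D_t-ED_t=\sum_{k\ge0}P_{t-k}D_t$ in $L^2$. For fixed $k$, the variables $P_{t-k}D_t$, $1\le t\le N$, are orthogonal, and each has norm $\|P_0D_k\|_2$. Hence, for every $N$,
$$
\|S_N(w_n)-S_N(w)\|_2\le\sum_{k\ge0}\Big\|\frac1{\sqrt N}\sum_{t=1}^NP_{t-k}D_t\Big\|_2=\sum_{k\ge0}\|P_0D_k\|_2 . \tag{A.2}
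$$

Each term on the right is at most $\|D_0\|_2$. For a second bound, let $G_k^\circ$ be $G_k(w)$ with $\varphi(V_0)$ replaced by $0$. This variable is a function of $(V_j)_{j\ne0}$, so $P_0G_k^\circ=0$. The replacement changes $Y_t(w)$ by $u_t\varphi(V_0)$, where $u_t=0$ for $t<0$. By (A.1),
$$
\|P_0G_k(w)\|_2\le\|G_k(w)-G_k^\circ\|_2\le cM\sum_{i=0}^{m-1}|u_{k-i}| ,
$$
and likewise for $w_n$.

Fix $K$. In (A.2), use the first bound for $k<K+m$ and the second for $k\ge K+m$. This gives
$$
\sup_N\|S_N(w_n)-S_N(w)\|_2\le(K+m)\|D_0\|_2+cMm\Big(\|U_n-U\|+2\sum_{j>K}|u_j|\Big).
$$
Let $n\to\infty$ and then $K\to\infty$. $\square$

**Proof of Lemma 3.3.** Let $w^K=(\sum_{j\le K}u_jz^j,\varphi)$. The sequence $G_t(w^K)$ is finitely dependent. By (F2), $\sigma(w^K)$ exists and $S_N(w^K)\Rightarrow N(0,\sigma^2(w^K))$. By Lemma 3.2,
$$
\eta_K=\sup_N\|S_N(w^K)-S_N(w)\|_2\to0\qquad\text{as }K\to\infty .
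$$
All limit points of $\|S_N(w)\|_2$ lie within $\eta_K$ of $\sigma(w^K)$. So $\sigma(w)$ exists and $\sigma(w^K)\to\sigma(w)$.

Now apply Lemma 3.2 to $w_n\to w$ and use $|e^{ix}-e^{iy}|\le|x-y|$. For each real $s$,
$$
\limsup_{n\to\infty}\Big|Ee^{isS_{N_n}(w_n)}-e^{-s^2\sigma^2(w^K)/2}\Big|\le|s|\,\eta_K .
$$
Letting $K\to\infty$ proves the lemma. $\square$

**Proof of Theorem 3.1.** Put $w=(B,F^{-1})$ and $\hat w_n=(\hat B,\hat F_n^{-1})$. By (2.1), the companion process has the law of $(Y_t(w))$. Given the data, the bootstrap process has the law of $(Y_t(\hat w_n))$, where $(V_t)$ is independent of the data. By Lemmas 2.1 and 3.1, $\hat w_n\to w$ in probability.

Consider any nonrandom sequence $w_n\to w$. Put $N=n-m+1$, $\bar G_n=N^{-1}\sum_{t=1}^NG_t(w_n)$ and $\theta_n=EG_0(w_n)$. Lemmas 3.2 and 3.3, applied to each coordinate of $g$, give $\theta_n\to\tilde\theta$ and $\bar G_n-\theta_n=O_P(n^{-1/2})$. Since $\nabla f$ is continuous near $\tilde\theta$, the mean value theorem yields
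$$
\sqrt n\big(f(\bar G_n)-f(\theta_n)\big)=\nabla f(\tilde\theta)^\top S_N(w_n)+o_P(1).
$$
By Lemma 3.3 for the real-valued function $\nabla f(\tilde\theta)^\top g$, the limit $\tau^2$ exists and the right-hand side converges in law to $N(0,\tau^2)$.

The constant sequence $w_n=w$ gives the first line of (3.1). Every subsequence has a further subsequence along which $\hat w_n\to w$ almost surely. Taking $w_n=\hat w_n$ along it, for fixed data, gives the second line.

If $\tau^2>0$, the limiting distribution function is continuous. Both convergences then hold in $d_K$ by Pólya's theorem, and (3.2) follows from the triangle inequality. $\square$
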